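\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Qcf}[1]{Q^{\mathrm{cf}}_{#1}}
\newcommand{\Cl}{C^{*}_{<\vec{\lambda}}}

\begin{document}

\title[Cofinality quantifiers and the Mitchell order]{Absoluteness for inner models constructed from cofinality quantifiers, via the Mitchell order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ya'ar's theorem that the theory of $C^{*}_{<\lambda_1,\dots,<\lambda_n}$ does not depend on the regular uncountable cardinals $\lambda_i$ and cannot be changed by set forcing. Stationary towers are replaced by one linear iteration of a countable model, in which Mitchell orders come to record true cofinalities. The argument needs only a cardinal of Mitchell order $n+1$, rather than Woodin cardinals, and it also covers $\omega$ many quantifiers.
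\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} introduced the inner model $C^{*}$, which is built like $L$ but with the quantifier ``has cofinality $\omega$'' added to first order logic. They showed that its theory is set-forcing absolute if there is a proper class of Woodin cardinals. Ya'ar \cite{Yaar} extended this to finitely many quantifiers. His main theorem says that
\[
C^{*}_{<\lambda_1,\dots,<\lambda_n}\equiv C^{*}_{<\delta_1,\dots,<\delta_n}
\]
whenever $\lambda_1<\dots<\lambda_n<\delta_1<\dots<\delta_n$, the $\lambda_i$ are regular and uncountable, and the $\delta_i$ are Woodin. His proof, the only earlier one we know of, composes $n$ generic embeddings given by the $<\mu$-closed stationary towers of Foreman and Magidor \cite{FM}. It rests on their presaturation theorem and on an analysis of the cofinalities that these towers preserve.

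Our aim is to prove the theorem with no forcing and no fine structure. We iterate a countable model by normal measures. At each step we find the first ordinal whose Mitchell order is too large for its true cofinality, and we lower that order by an ultrapower. A short hull argument shows that the order of a regular cardinal is never too small. The iterates can therefore evaluate the cofinality quantifiers, by a definition which does not mention the $\lambda_i$, and the theorem follows by elementarity. The same proof handles $\omega$ many quantifiers, a case left open in \cite[section 4]{Yaar}.

The idea of studying such a model by iterating a small structure into alignment with $V$ is not ours. Welch \cite{Welch} used it to show that the theory of $L[\mathrm{Card}]$ is invariant under set forcing, and Henney-Turner and Welch \cite{HW} applied it to classes of regular cardinals. The closest earlier work is Friedman's note \emph{Trapping cofinality} \cite{Friedman}, which begins by iterating a mouse so that $\mathrm{Card}$ becomes definable over the truncated iterate. Only the opening of that note was available to us. In view of its title it may well contain a form of the iteration used below, and we claim no priority for that iteration. The computation of cofinalities in Lemma \ref{lem:key} is of a familiar kind: compare the proof in \cite{KMV} that $C^{*}$ contains the Dodd--Jensen core model, and the link between cofinality and order in Mitchell's covering lemma \cite{Mitchell}. We use no result from these works.

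We now fix notation. Throughout, $1\le n\le\omega$, the index $i$ ranges over the positive integers $\le n$, and $\vec\lambda=\langle\lambda_i\rangle_i$ is a strictly increasing sequence of regular uncountable cardinals. The formula $\Qcf{<\lambda}xy\,\varphi(x,y)$ says that $\varphi$ defines a linear order of cofinality $<\lambda$. (The proof is the same if the quantifier is applied only to ordinals.) Let $L'_0=\varnothing$, take unions at limits, and let $L'_{\xi+1}$ consist of the subsets of $L'_\xi$ which are definable with parameters over $(L'_\xi,\in)$ in first order logic with the quantifiers $\Qcf{<\lambda_i}$. Then $\Cl=\bigcup_\xi L'_\xi$; for finite $n$ this is $C^{*}_{<\lambda_1,\dots,<\lambda_n}$. Elementary equivalence of proper classes is understood as a schema.

We write $o(\gamma)$ for the Mitchell order of $\gamma$, with $o(\gamma)=0$ if $\gamma$ is not measurable. We need two textbook facts about it (see \cite[chapter 19]{Jech}). First, $o(\gamma)$ is determined by $V_{\gamma+2}$. Second, the rank of a normal measure $U$ on $\gamma$ in the Mitchell order is $o^{\Ult(V,U)}(\gamma)$, so that for $k\le\omega$
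\begin{equation}\label{eq:order}
o(\gamma)>k\iff\text{some normal measure on $\gamma$ contains }\{\xi<\gamma\mid o(\xi)=k\}.
\end{equation}

\begin{lem}\label{lem:woodin}
If there is a Woodin cardinal, then $o(\gamma)>\omega$ for some $\gamma$.
\end{lem}

\begin{proof}
A Woodin cardinal yields an elementary $j:V\to N$ with a critical point $\gamma$ such that $V_{\gamma+2}\subseteq N$. Suppose that $k=o(\gamma)\le\omega$. Then $o^{N}(\gamma)=k$, so the normal measure $\{X\subseteq\gamma\mid\gamma\in j(X)\}$ contains $\{\xi<\gamma\mid o(\xi)=k\}$. By \eqref{eq:order}, $o(\gamma)>k$, a contradiction.
\end{proof}

From now on we assume that some cardinal has order $>n$, and $\kappa$ denotes the least one. Let $\theta=|V_{\kappa+\omega}|^{+}$, so that $H(\theta)$ computes $o$ correctly. Fix a countable transitive $M$ and an elementary $\pi:M\to H(\theta)$, and let $\bar\kappa=\pi^{-1}(\kappa)$.

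An \emph{iteration} of $M$ consists of models $M_\alpha$ and commuting elementary embeddings $j_{\beta,\alpha}:M_\beta\to M_\alpha$, obtained as follows. We start with $M_0=M$. The model $M_{\alpha+1}$ is the ultrapower of $M_\alpha$, formed with functions in $M_\alpha$, by some $U_\alpha\in M_\alpha$ which $M_\alpha$ regards as a normal measure on a cardinal $\kappa_\alpha$. At limits we take direct limits. Well-founded models are identified with their transitive collapses, and $M$ is \emph{iterable} if no iteration reaches an ill-founded model.

Every element of $M_{\alpha+1}$ has the form $j_{\alpha,\alpha+1}(g)(\kappa_\alpha)$. So if the $\kappa_\alpha$ are strictly increasing, induction on $\alpha$ gives the usual representation
\begin{equation}\label{eq:rep}
M_\alpha=\bigl\{j_{0,\alpha}(f)(a)\bigm| f\in M,\ a\in\{\kappa_\beta\mid\beta<\alpha\}^{<\omega}\bigr\}.
\end{equation}
Here and below, $f$ ranges over functions and undefined values are omitted. The next lemma is also standard; we include its proof for completeness.

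\begin{lem}\label{lem:iterable}
$M$ is iterable, both in $V$ and in every set-forcing extension of $V$.
\end{lem}

\begin{proof}
Given an iteration of countable length in $V$, we define elementary maps $\pi_\alpha:M_\alpha\to H(\theta)$ which commute with the $j_{\beta,\alpha}$, starting from $\pi_0=\pi$. Since $U_\alpha$ is countable and $\pi_\alpha(U_\alpha)$ is countably complete, there is some $\zeta\in\bigcap\pi_\alpha[U_\alpha]$. By \L o\'s's theorem we can put $\pi_{\alpha+1}([g])=\pi_\alpha(g)(\zeta)$. At limits, the earlier maps induce a map on the direct limit. Thus no countable iteration of $M$ has an ill-founded last model.

This statement is $\Pi^1_2$ in a real coding $M$: for every code of a countable iteration, if the index order and the earlier models are well-founded, then so is the last model. By Shoenfield's theorem it holds in all set-forcing extensions. Finally, the statement implies iterability. Given an iteration with an ill-founded last model, put it and a descending sequence into a countable elementary submodel of a large $H(\chi)$. Collapsing gives a countable iteration of $M$ with an ill-founded last model.
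\end{proof}

\section{The cofinality iteration}

In this section we use only the first order theory of $M$ and the fact that $M$ is countable, transitive and iterable. Cofinalities are computed in the universe unless we say otherwise.

For an ordinal $\gamma$, let $c(\gamma)\le n$ be the number of indices $i$ with $\lambda_i\le\cf(\gamma)$. Thus
\begin{equation}\label{eq:c}
\cf(\gamma)<\lambda_i\iff c(\gamma)<i.
\end{equation}
Put $\lambda_0=\omega$, and let $\lambda_*$ be the least regular cardinal which is $\ge\lambda_i$ for all $i$. Then $c(\lambda_k)=k$ for every finite $k\le n$, and $c(\lambda_*)=n$.

\begin{defn}
The \emph{cofinality iteration} of $M$ is the following iteration through all the ordinals. Given $M_\alpha$, write $o_\alpha$ for the function $o$ as computed in $M_\alpha$. Let
\[
\kappa_\alpha=\text{the least }\gamma\in M_\alpha\text{ such that }o_\alpha(\gamma)>c(\gamma),
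\]
and let $U_\alpha$ be a normal measure of $M_\alpha$ on $\kappa_\alpha$ which contains $\{\xi<\kappa_\alpha\mid o_\alpha(\xi)=c(\kappa_\alpha)\}$.
\end{defn}

The ordinal $\kappa_\alpha$ exists because $j_{0,\alpha}(\bar\kappa)$ has order $>n$ in $M_\alpha$, and $U_\alpha$ exists by \eqref{eq:order}. To be definite, fix in $M$ a well-order of $V^{M}_{\bar\kappa+2}$ and always take the measure which is least in its image.

\begin{thm}\label{thm:iteration}
Let $\rho>\lambda_*$ be a regular cardinal. Then:
\begin{enumerate}
\item $o_\rho(\gamma)=c(\gamma)$ for every $\gamma<\rho$ which is a regular cardinal of $M_\rho$.
\item $j_{0,\rho}(\bar\kappa)=\rho\le\kappa_\rho$.
\end{enumerate}
\end{thm}

The proof uses two lemmas, which bound the orders from above and from below.

\begin{lem}\label{lem:upper}
If $\beta<\alpha$, then $\kappa_\beta<\kappa_\alpha$, and $o_\alpha(\gamma)\le c(\gamma)$ for all $\gamma\le\kappa_\beta$, with equality for $\gamma=\kappa_\beta$.
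\end{lem}

\begin{proof}
Fix $\beta$ and argue by induction on $\alpha$. First let $\alpha=\beta+1$. For $\gamma<\kappa_\beta$ we have $o_\beta(\gamma)\le c(\gamma)$ by the minimality of $\kappa_\beta$, so $o_{\beta+1}(\gamma)\le c(\gamma)$ by elementarity. Also $o_{\beta+1}(\kappa_\beta)=c(\kappa_\beta)$, by \L o\'s's theorem and the choice of $U_\beta$. For larger $\alpha$, the induction hypothesis shows that $j_{\beta+1,\alpha}$ fixes every ordinal $\le\kappa_\beta$, so these orders are the same in $M_\alpha$. In either case no $\gamma\le\kappa_\beta$ satisfies $o_\alpha(\gamma)>c(\gamma)$, and hence $\kappa_\alpha>\kappa_\beta$.
\end{proof}

In particular \eqref{eq:rep} applies, and $j_{\beta,\alpha}$ has critical point $\kappa_\beta$ whenever $\beta<\alpha$.

\begin{lem}\label{lem:key}
Let $\gamma$ be a regular cardinal of $M_\alpha$ such that $\kappa_\beta<\gamma$ for all $\beta<\alpha$. Then $o_\alpha(\gamma)>c(\nu)$ for every infinite regular cardinal $\nu<\cf(\gamma)$.
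\end{lem}

\begin{proof}
We show that $\gamma$ is the image of an earlier critical point of cofinality $\nu$. For $\xi<\gamma$ let
\[
X_\xi=\{j_{0,\alpha}(f)(a)\mid f\in M,\ a\in\xi^{<\omega}\}.
\]
Each single $f$ contributes a bounded subset of $\gamma$ to $X_\xi$, because $\gamma$ is regular and uncountable in $M_\alpha$. There are countably many $f$ and $\cf(\gamma)>\omega$, so $X_\xi\cap\gamma$ is bounded in $\gamma$. The sets $X_\xi$ increase continuously, so the $\xi$ with $X_\xi\cap\gamma\subseteq\xi$ form a club in $\gamma$.

By \eqref{eq:rep}, write $\gamma=j_{0,\alpha}(f_0)(a_0)$, where the entries of $a_0$ are among the $\kappa_\beta$ for $\beta<\alpha$. Since $\nu<\cf(\gamma)$, we can choose $\xi$ in the club, above the entries of $a_0$, with $\cf(\xi)=\nu$. As $\xi\notin X_\xi$, we have $X_\xi\ne M_\alpha$. So by \eqref{eq:rep} there is a least $\beta<\alpha$ with $\kappa_\beta\ge\xi$.

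The critical points used before stage $\beta$ lie below $\xi$, are fixed by $j_{\beta,\alpha}$, and include the entries of $a_0$. Hence $j_{\beta,\alpha}[M_\beta]\subseteq X_\xi$, by \eqref{eq:rep} for $M_\beta$, and $\gamma=j_{\beta,\alpha}(\bar\gamma)$ for $\bar\gamma=j_{0,\beta}(f_0)(a_0)$. Now $j_{\beta,\alpha}[\bar\gamma]\subseteq X_\xi\cap\gamma\subseteq\xi$, so $\bar\gamma\le\xi<\gamma$. Thus $j_{\beta,\alpha}$ moves $\bar\gamma$, and therefore
\[
\kappa_\beta\le\bar\gamma\le\xi\le\kappa_\beta.
\]
So $\bar\gamma=\xi=\kappa_\beta$, and the definition of $\kappa_\beta$ gives $o_\beta(\bar\gamma)>c(\xi)=c(\nu)$. Applying $j_{\beta,\alpha}$, we get $o_\alpha(\gamma)>c(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iteration}]
For $\alpha<\rho$ we have $|M_\alpha|<\rho$ by \eqref{eq:rep}, so $\alpha\le\kappa_\alpha<\rho$. By Lemma \ref{lem:upper} it follows that $\rho\le\kappa_\rho$, and that
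\begin{equation}\label{eq:upper}
o_\rho(\gamma)\le c(\gamma)\le n\quad\text{for all }\gamma<\rho.
\end{equation}

(1) Let $\alpha<\rho$ be least such that $\gamma\le\kappa_\alpha$. If $\gamma=\kappa_\alpha$, Lemma \ref{lem:upper} gives the equality. Otherwise $j_{\alpha,\rho}(\gamma)=\gamma$, so $\gamma$ is regular in $M_\alpha$. For each $k<c(\gamma)$ we have $\lambda_k<\lambda_{k+1}\le\cf(\gamma)$, so Lemma \ref{lem:key} gives $o_\alpha(\gamma)>c(\lambda_k)=k$, and then $o_\rho(\gamma)>k$ by elementarity. Thus $o_\rho(\gamma)\ge c(\gamma)$, and \eqref{eq:upper} gives equality.

(2) The cardinal $\rho$ belongs to $M_\rho$ and is regular there. Lemma \ref{lem:key}, with $\alpha=\gamma=\rho$ and $\nu=\lambda_*$, gives $o_\rho(\rho)>n$. By \eqref{eq:upper}, $\rho$ is the least ordinal of order $>n$ in $M_\rho$, and that ordinal is $j_{0,\rho}(\bar\kappa)$.
\end{proof}

\section{The main theorem}

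Define a hierarchy $L^{o}_\xi$ in the same way as $L'_\xi$, but with each $\Qcf{<\lambda_i}$ replaced by the quantifier
\[
Q^{o}_i xy\,\varphi(x,y)\iff\varphi\text{ defines a linear order $\ell$ such that }o(\cf(\ell))<i.
\]
This hierarchy depends on $n$ but not on $\vec\lambda$. The set $L^{o}_\kappa$ is definable in $H(\theta)$, and we let $D=\pi^{-1}(L^{o}_\kappa)$. So $D$ is $L^{o}_{\bar\kappa}$ as computed in $M$.

\begin{thm}\label{thm:main}
Let $1\le n\le\omega$, and suppose that some cardinal has Mitchell order $>n$. Then $\Cl\equiv D$ for every increasing sequence $\vec\lambda$ of $n$ regular uncountable cardinals.

In particular, if $n$ is finite and $\lambda_1<\dots<\lambda_n<\delta_1<\dots<\delta_n$, where the $\lambda_i$ are regular and uncountable and the $\delta_i$ are Woodin, then $C^{*}_{<\lambda_1,\dots,<\lambda_n}\equiv C^{*}_{<\delta_1,\dots,<\delta_n}$.
\end{thm}

\begin{proof}
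Form the cofinality iteration for $\vec\lambda$, and let $\rho>\lambda_*$ be regular. By Theorem \ref{thm:iteration}(2), $\rho$ is inaccessible in $M_\rho$ and $j_{0,\rho}(D)=(L^{o}_\rho)^{M_\rho}$.

We show by induction on $\xi\le\rho$ that $(L^{o}_\xi)^{M_\rho}=L'_\xi$. Only the successor step needs an argument, so assume the equality for some $\xi<\rho$. Let $\ell\in M_\rho$ be a linear order on a subset of $L'_\xi$, and let $\gamma$ be its cofinality as computed in $M_\rho$. Then $\gamma<\rho$, and $\cf(\ell)=\cf(\gamma)$ because $\ell$ has a cofinal subset of order type $\gamma$. We have $o_\rho(\gamma)=c(\gamma)$: both sides are $0$ if $\gamma\le1$, and otherwise Theorem \ref{thm:iteration}(1) applies. So by \eqref{eq:c},
\[
\cf(\ell)<\lambda_i\iff c(\gamma)<i\iff M_\rho\vDash o(\cf(\ell))<i.
\]
By induction on formulas, every formula with the quantifiers $\Qcf{<\lambda_i}$ now defines the same relation over $L'_\xi$ as the corresponding formula with the $Q^{o}_i$ does in $M_\rho$. (At a quantifier step, the induction hypothesis ensures that the order in question belongs to $M_\rho$.) This gives the equality at $\xi+1$.

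Hence $j_{0,\rho}(D)=L'_\rho$, and so $D\equiv L'_\rho$, for every regular $\rho>\lambda_*$. If $\rho'>\rho$ is also regular, then $j_{\rho,\rho'}(L'_\rho)=L'_{\rho'}$. The critical point of $j_{\rho,\rho'}$ is $\kappa_\rho\ge\rho$, so this map is the identity on $L'_\rho\subseteq V_\rho^{M_\rho}$. Therefore $L'_\rho\prec L'_{\rho'}$. These structures form an elementary chain whose union is $\Cl$, so $\Cl\equiv D$.

For the last assertion, Lemma \ref{lem:woodin} provides a cardinal of order $>n$. The first assertion then applies to both $\vec\lambda$ and $\vec\delta$, with the same $D$.
\end{proof}

\begin{cor}\label{cor:forcing}
Let $1\le n\le\omega$, and suppose that some cardinal has Mitchell order $>n$; one Woodin cardinal suffices. Let $V[G]$ be a set-forcing extension. If $\vec\lambda$ and $\vec\mu$ are increasing sequences of $n$ regular uncountable cardinals in $V$ and in $V[G]$ respectively, then
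\[
(\Cl)^{V}\equiv(C^{*}_{<\vec\mu})^{V[G]}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:iterable}, $M$ is still iterable in $V[G]$. So section 2 and the proof of Theorem \ref{thm:main} can be carried out there, with the same $M$ and $D$. Both models are thus elementarily equivalent to $D$.
\end{proof}

\begin{rem}\label{rem:exact}
\begin{enumerate}
\item Each $j_{0,\rho}$ fixes the set of reals of $D$. So $\Cl$ has exactly the reals of $D$, whatever $\vec\lambda$ is and in whichever set-forcing extension it is constructed.
\item The proof applies equally to quantifiers which are Boolean combinations of the $\Qcf{<\lambda_i}$ and first order conditions, using the same combinations of the $Q^{o}_i$. This covers the model $C^{*}_{\mu_1,\dots,\mu_m}$ constructed from the quantifiers ``has cofinality exactly $\mu_k$'', where $\mu_1<\dots<\mu_m$ are infinite regular cardinals: let $\vec\lambda$ list the uncountable cardinals among the $\mu_k$ and the $\mu_k^{+}$. Given a cardinal of order $>2m$, the theory of this model is therefore the same in $V$ and all its set-forcing extensions, for all sequences with a given \emph{pattern}. The pattern records $m$, whether $\mu_1=\omega$, and for which $k$ we have $\mu_{k+1}=\mu_k^{+}$.
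\end{enumerate}
\end{rem}

\section{Open questions}

We have not tried to prove a lower bound for the hypothesis. Beyond ZFC, the argument uses only a countable iterable model with a cardinal of order $n+1$. Is the consistency strength of the conclusion of Corollary \ref{cor:forcing} close to this, and does it grow with $n$?

Remark \ref{rem:exact}(2) makes no claim about sequences with different patterns, because these lead to different quantifiers over $M$. Can the theory really depend on the pattern? The first case is whether $C^{*}_{\omega}\equiv C^{*}_{\omega_1}$ under large cardinal assumptions.

\begin{thebibliography}{9}

\bibitem{FM}
M.~Foreman and M.~Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis}, Ann. Pure Appl. Logic \textbf{76} (1995), 47--97.

\bibitem{Friedman}
S.-D.~Friedman, \emph{Trapping cofinality}, note dated December 7, 2021, \url{https://logic.univie.ac.at/~dsyfriedman/papers/trapping.cof.pdf}.

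\bibitem{HW}
C.~Henney-Turner and P.~Welch, \emph{Of mice and machetes}, arXiv:2407.21562.

\bibitem{Jech}
T.~Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{KMV}
J.~Kennedy, M.~Magidor and J.~V\"a\"an\"anen, \emph{Inner models from extended logics: Part 1}, J. Math. Log. \textbf{21} (2021); arXiv:2007.10764.

\bibitem{Mitchell}
W.~J.~Mitchell, \emph{The covering lemma}, Handbook of set theory, Springer, 2010.

\bibitem{Welch}
P.~D.~Welch, \emph{Closed unbounded classes and the H\"artig quantifier model}, arXiv:1903.02663.

\bibitem{Yaar}
U.~Ya'ar, \emph{Absoluteness for the theory of the inner model constructed from finitely many cofinality quantifiers}, Ann. Pure Appl. Logic \textbf{175} (2024), no.~1, 103358; arXiv:2112.01074.

\end{thebibliography}

\end{document}
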